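\documentclass[10pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\F{\mathbf{F}}
\def\P{\mathbf{P}}
\def\Z{\mathbf{Z}}
\def\a{\mathbf{a}}
\def\HH{\mathsf{H}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\bgamma{\boldsymbol\gamma}
\def\cris{\mathrm{cris}}
\def\dR{\mathrm{dR}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\NP}{NP}

\title[Horizontal subspaces and generic ordinarity]{Horizontal subspaces and generic ordinarity for abelian coverings of the projective line}
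\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Blache's theorem that, in characteristic $p$, the general member of any Hurwitz family of prime-to-$p$ abelian coverings of the projective line is $\mu$-ordinary.

The proof rests on one observation. In an eigenspace of the de Rham cohomology of the generic covering, every subspace stable under the Gauss--Manin connection is transversal to the Hodge filtration, because a product of two non zero differentials is non zero.

The generic Newton polygons of $L$-functions of multiplicative character sums are obtained as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $k=\overline{\F}_p$. A general curve over $k$ is ordinary, but a group of automorphisms can force the Newton polygon of a curve above the ordinary one. One may then ask whether the general curve with a given action has the lowest polygon that the action allows.

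We consider this question for a finite abelian group $G$ of order prime to $p$, acting with quotient $\P^1$. Fix a monodromy datum $\bgamma=(G,N,\a)$: here $\a=(a_1,\ldots,a_N)$ is a generating family of non zero elements of $G$, with sum zero. The coverings with $N$ branch points and inertia type $\a$ form an irreducible Hurwitz space $\HH(\bgamma)$. Their Jacobians lie in a Shimura variety of PEL type, whose lowest Newton polygon is called $\mu$-ordinary; see \cite[Section 2]{limasi}. We give a new proof of the main theorem of Blache \cite[Theorem 1.1]{blache}.

\begin{theorem}
\label{main}
For every abelian monodromy datum $\bgamma$ and every prime $p\nmid |G|$, the $\mu$-ordinary curves form a dense open subset of $\HH(\bgamma)$.
\end{theorem}

In particular, the generic polygon of $\HH(\bgamma)$ is also the lowest one on any smaller Shimura variety containing these Jacobians.

Before \cite{blache}, Bouw had proved the corresponding statement for the $p$-rank when $p$ is large \cite[Theorem 6.1]{bouw}, and Lin, Mantovan and Singhal had proved the theorem for $N\leq 5$ and $p>|G|(N-2)$ \cite[Theorem 1.1]{limasi}. Both papers compute with Hasse--Witt matrices or extensions of them. The only treatment of the general case that we know is Blache's. He expands the coefficients of $L$-functions in Gauss sums, and then studies the base $p$ digits of the solutions of minimal weight of a system of congruences.

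We now describe the $\mu$-ordinary polygon, and reduce Theorem \ref{main} to a statement about one character. Let $d$ be the exponent of $G$, and $\zeta\in k$ the primitive $d$-th root of unity used to define inertia types. We identify characters $G\to k^\times$ with their Teichm\"uller lifts. For a non trivial character $\chi$, write $\chi(a_i)=\zeta^{b_i}$ with $0\leq b_i<d$. Let $r$ be the period of the sequence $\chi_t:=\chi^{p^t}$, and set
\[
h:=\#\{i,~b_i\neq 0\}-2,\qquad \sigma(t):=-1+\sum_{i=1}^N\left\langle \frac{p^tb_i}{d}\right\rangle,
\]
where $\langle\cdot\rangle$ is the fractional part. Let $\Pi(\chi)$ be the polygon starting at the origin with slopes
\begin{equation}
\label{slopes}
\lambda_n:=\frac1r\,\#\{0\leq t<r,~\sigma(t)<n\},\qquad 1\leq n\leq h.
\end{equation}
The $\mu$-ordinary polygon is the concatenation of the $\Pi(\chi)$, $\chi\neq 1$; see \cite[1.2.5]{most} or \cite[Proposition 4.3]{lmpt}.

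On the other hand, let $Y$ be a covering of type $\bgamma$ over an algebraically closed extension of $k$. The Frobenius $F$ of $H^1_{\cris}(Y)$ sends the $\chi$-eigenspace to the $\chi^p$-eigenspace. Let $\NP_\chi(Y)$ be the polygon whose slopes are those of $F^r$ on the $\chi$-eigenspace, divided by $r$. The Newton polygon of $Y$ is the concatenation of the $\NP_\chi(Y)$, $\chi\neq 1$. Since $\mu$-ordinarity is an open condition, it is enough to show that $\NP_\chi(Y)=\Pi(\chi)$ for general $Y$. This is Theorem \ref{main2}.

The method is as follows. In Section \ref{sec1} we divide $\wedge^nF$ by the obvious power of $p$. This gives the known lower bound (see \cite{rari}), which is attained when the divided operator is not nilpotent modulo $p$. The operator does not kill the determinant of a subspace transversal to the Hodge filtration, and it sends it to the determinant of a horizontal subspace. In Section \ref{sec2} we show that horizontal subspaces are always transversal. So the operator can be iterated indefinitely without vanishing, which proves the theorem in Section \ref{sec3}. The argument is uniform in $p$ and $N$, and needs no reduction to cyclic groups.

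Several ingredients are borrowed. Reading slopes on exterior powers is classical \cite{kasl}, and the divided operator is the one used by Goldring and Nicole to define the $\mu$-ordinary Hasse invariant \cite{goni}. Lemma \ref{residue} is an algebraic form of Rauch's variational formula; the description of the Kodaira--Spencer map by products of differentials is used for cyclic coverings in \cite[Section 5]{moss}. Playing the horizontality of Frobenius against the Kodaira--Spencer map goes back to Igusa's proof that the Hasse invariant has simple zeros \cite{igusa}; see also \cite{katz72,ogus}. Our contribution is Proposition \ref{transversal} and its use in Lemma \ref{step}. No result of \cite{blache} is used in the proofs.

\section{A lower bound for Newton polygons of eigenspaces}
\label{sec1}

In this section we set up the family of coverings, state the standard facts that we use about its cohomology, and define the divided Frobenius.

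\subsection{The family and its cohomology}

Let $\alpha_1,\ldots,\alpha_N$ be indeterminates, and set
\[
\Delta:=\prod_{i<j}(\alpha_i-\alpha_j),\qquad S:=\Spec k[\alpha_1,\ldots,\alpha_N,\Delta^{-1}],\qquad K:=k(\alpha_1,\ldots,\alpha_N).
\]
For each character $\chi$, adjoin to $K(x)$ an element $y_\chi$ with $y_\chi^d=\prod_i(x-\alpha_i)^{b_i}$. By Kummer theory we get an extension with group $G$, which acts on $y_\chi$ through $\chi$. Let $X$ be the normalization of $\P^1_S$ in this extension.

Along $x=\alpha_i$, the covering $X\to\P^1_S$ is given \'etale locally by $z^{d_i}=x-\alpha_i$, where $d_i$ is the order of $a_i$. It is \'etale elsewhere, including at infinity. Thus $X$ is a smooth projective curve over $S$, and every covering in $\HH(\bgamma)(k)$ is one of its fibres $X_\alpha$, for a suitable coordinate $x$. We write $C$ for the generic fibre, a curve over $K$.

Let $H:=H^1_{\dR}(C/K)$ and $\Omega:=H^0(C,\Omega^1_{C/K})$, so that $H/\Omega=H^1(C,\cO_C)$. From now on we fix $\chi\neq1$, and a subscript $t\in\Z/r\Z$ denotes the $\chi_t$-eigenspace. The $\chi$-part of the direct image of $\cO_C$ on $\P^1$ is generated by $y_\chi$ over the affine line, so it has degree $-\sum b_i/d$. Applying this to $\chi_t$ and $\chi_t^{-1}$, and using Serre duality, we get the Chevalley--Weil formulas
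\[
\dim H_t/\Omega_t=\sigma(t),\qquad \dim H_t=h.
\]

Let $R$ be the $p$-adic completion of $W(k)[\alpha_1,\ldots,\alpha_N,\Delta^{-1}]$, and $A$ its localization at the prime ideal $pR$. The ring $A$ is a discrete valuation ring with uniformizer $p$ and residue field $K$. It carries the derivations $\partial_i:=\partial/\partial\alpha_i$, and the lift $\varphi$ of Frobenius with $\varphi(\alpha_i)=\alpha_i^p$.

The free $A$-module $M:=H^1_{\cris}(X/R)\otimes_RA$ has a connection, given by operators $\nabla_i:=\nabla(\partial_i)$, and a $\varphi$-linear Frobenius $F$. They commute with $G$, so that $\nabla_iM_t\subset M_t$ and $FM_t\subset M_{t+1}$. We use the following properties, which hold for any smooth projective family of curves \cite[\S\S 2.5, 4.3]{bbm}, \cite[\S 2]{kasl}.
\begin{itemize}
\item[(F1)] We have $M/pM=H$, with its Gauss--Manin connection. Extending scalars along the map $A\to W(\overline K)$ that sends each $\alpha_i$ to its Teichm\"uller lift, we get $H^1_{\cris}(C_{\overline K})$ with its Frobenius.
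\item[(F2)] Frobenius is horizontal: $\nabla_i\circ F=p\,\alpha_i^{p-1}F\circ\nabla_i$.
\item[(F3)] The linear map $\varphi^*M\to M$ defined by $F$ has image containing $pM$, and the kernel of its reduction modulo $p$ is $\varphi^*\Omega$.
\end{itemize}
The last property can be checked over $W(\overline K)$. There it amounts to the relation $FV=p$ and to Oda's description of the Hodge filtration \cite[Corollary 5.11]{oda}.

\subsection{The divided Frobenius}

\begin{definition}
A basis $e_1,\ldots,e_h$ of $M_t$ is \emph{adapted} if its last $h-\sigma(t)$ vectors reduce modulo $p$ to a basis of $\Omega_t$.
\end{definition}

\begin{lemma}
\label{basis}
If $e_1,\ldots,e_h$ is an adapted basis of $M_t$, then the vectors
\[
e_j':=Fe_j\quad (j\leq\sigma(t)),\qquad e'_j:=p^{-1}Fe_j\quad (j>\sigma(t))
\]
form a basis of $M_{t+1}$.
\end{lemma}

\begin{proof}
We use (F3) throughout. The $e'_j$ lie in $M_{t+1}$. Given $v\in M_{t+1}$, we can write $pv=\sum u_jFe_j$ with $u_j\in A$. Reducing modulo $p$, we see that $p$ divides $u_j$ for $j\leq\sigma(t)$. Dividing by $p$ expresses $v$ as a combination of the $e'_j$. So these $h$ vectors generate the free module $M_{t+1}$ of rank $h$.
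\end{proof}

Fix $1\leq n\leq h$, and set $c_t:=\max\{0,n-\sigma(t)\}$. Among any $n$ distinct indices at least $c_t$ exceed $\sigma(t)$, and among $1,\ldots,n$ exactly $c_t$ do. By the lemma, we get a $\varphi$-linear map
\[
\Phi_t:=p^{-c_t}\wedge^nF:~\wedge^nM_t\longrightarrow\wedge^nM_{t+1},
\]
and for every adapted basis of $M_t$ we have
\begin{equation}
\label{wedge}
\Phi_t(e_1\wedge\cdots\wedge e_n)=e'_1\wedge\cdots\wedge e'_n.
\end{equation}
We set $\Phi:=\Phi_{r-1}\circ\cdots\circ\Phi_0$, a $\varphi^r$-linear endomorphism of $\wedge^nM_0$.

\begin{proposition}
\label{criterion}
At the abscissa $n$, the polygon $\NP_\chi(C_{\overline K})$ lies on or above $\Pi(\chi)$. The two polygons meet there if and only if $\Phi$ is not nilpotent modulo $p$.
\end{proposition}

\begin{proof}
Let $\nu_1\leq\cdots\leq\nu_h$ be the slopes of $\NP_\chi(C_{\overline K})$. The least slope of $\wedge^nF^r$ on $\wedge^nM_0\otimes W(\overline K)$ is $r(\nu_1+\cdots+\nu_n)$. From (\ref{slopes}) we have $\sum_tc_t=r(\lambda_1+\cdots+\lambda_n)$. Hence the least slope of $\Phi$ is
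\[
r(\nu_1+\cdots+\nu_n)-r(\lambda_1+\cdots+\lambda_n).
\]
Now the slopes of an operator preserving a lattice are non negative, and they are all positive exactly when it is nilpotent modulo $p$ \cite[1.3.3]{kasl}.
\end{proof}

\section{Horizontal subspaces}
\label{sec2}

This section takes place in characteristic $p$, and does not involve Frobenius. We call a $K$-subspace of $H$ \emph{horizontal} if it is stable under $\nabla_1,\ldots,\nabla_N$.

For $v\in H$ and $\eta\in\Omega$, let $(v,\eta)\in K$ be the Serre duality pairing of $\eta$ with the image of $v$ in $H^1(C,\cO_C)$. This pairing is $G$-invariant, so it identifies the dual of $H_t/\Omega_t$ with the $\chi_t^{-1}$-eigenspace of $\Omega$, which we denote by $\Omega'_t$.

For $\omega\in\Omega_t$ and $\eta\in\Omega_t'$, the quadratic differential $\omega\eta$ is $G$-invariant. Thus
\[
\omega\eta=f(x)\,dx^2,\qquad f\in K(x).
\]

\begin{lemma}
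\label{residue}
With this notation, $(\nabla_i\omega,\eta)=\pm|G|\Res_{x=\alpha_i}f(x)\,dx$ for all $i$.
\end{lemma}

\begin{proof}
The image of $\nabla_i\omega$ in $H^1(C,\cO_C)$ is the cup product of $\omega$ with the Kodaira--Spencer class of $\partial_i$, that is, with the class in $H^1(C,T_C)$ of the differences between regular local lifts of $\partial_i$ to $C$ \cite[(1.4.1.7)]{katz72}.

Cover $C$ by the open set $U_0$ where $x\neq\alpha_i$, and the open set $U_1$ where $x\neq\infty$ and $x\neq\alpha_j$ for all $j\neq i$. Let $D_0$ and $D_1$ be the derivations of $K(C)$ that extend $\partial_i$, with $D_0x=0$ and $D_1x=1$. A lift of $\partial_i$ is regular wherever it kills an \'etale local coordinate. Now $D_0$ kills $x$, $1/x$ and $(x-\alpha_j)^{1/d_j}$ for $j\neq i$, so it is regular on $U_0$. Likewise $D_1$ kills $x-\alpha_i$ and $(x-\alpha_i)^{1/d_i}$, so it is regular on $U_1$.

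The Kodaira--Spencer class is therefore represented, up to sign, by the vector field $D_1-D_0=d/dx$ on $U_0\cap U_1$. Its product with $\omega\eta$ is the form $f(x)\,dx$. Hence $(\nabla_i\omega,\eta)$ is, up to sign, the sum of the residues of this form at the points of $C$ above $\alpha_i$. This sum is the residue at $\alpha_i$ of its trace $|G|f(x)\,dx$.
\end{proof}

Here is the key point of the paper.

\begin{proposition}
\label{transversal}
If $E\subset H_t$ is horizontal, then the projection $E\to H_t/\Omega_t$ is injective or surjective.
\end{proposition}

\begin{proof}
Suppose that it is neither. Then there are a non zero $\omega\in E\cap\Omega_t$, and a non zero $\eta\in\Omega'_t$ with $(E,\eta)=0$. Write $\omega\eta=f(x)\,dx^2$; we have $f\neq0$.

The differential $\omega\eta$ is regular on $C$. The form $dx$ has zeros of order $d_i-1$ above $\alpha_i$, double poles above $\infty$, and no other zero or pole. Consequently $f$ vanishes at infinity and has no pole outside the $\alpha_i$. Its pole at $\alpha_i$ has order at most $2(d_i-1)/d_i<2$, so it is at most simple.

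Since $E$ is horizontal, we have $\nabla_i\omega\in E$, whence $(\nabla_i\omega,\eta)=0$ for all $i$. As $p\nmid|G|$, Lemma \ref{residue} shows that $f(x)\,dx$ has residue zero at each $\alpha_i$. So $f$ has no pole at all and vanishes at infinity. Thus $f=0$, a contradiction.
\end{proof}

\section{The generic Newton polygon}
\label{sec3}

We now combine the two preceding sections, and then translate the result in terms of character sums.

\subsection{The lower bound is attained}

We keep $n$ fixed. Call an element of $\wedge^nM_t$ \emph{good} if it equals $e_1\wedge\cdots\wedge e_n$ for some adapted basis of $M_t$. Good elements exist, and they are non zero modulo $p$.

\begin{lemma}
\label{step}
The map $\Phi_t$ sends good elements to good elements.
\end{lemma}

\begin{proof}
Let $w$ be good, and $w':=\Phi_t(w)$. By (\ref{wedge}) and Lemma \ref{basis}, $w'$ generates $\wedge^n\Lambda$, where $\Lambda$ is the direct summand of $M_{t+1}$ spanned by $e_1',\ldots,e'_n$. Set $E:=\Lambda/p\Lambda\subset H_{t+1}$, and let $\overline w'$ be the reduction of $w'$ modulo $p$.

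By the Leibniz rule, (F2) holds for $\wedge^nF$, hence for $\Phi_t$. Therefore
\[
\nabla_iw'=p\,\alpha_i^{p-1}\,\Phi_t(\nabla_iw)\equiv0\mod p.
\]
We have $E=\{v\in H_{t+1},~v\wedge\overline w'=0\}$. For $v\in E$, applying $\nabla_i$ to this equation gives $\nabla_iv\wedge\overline w'=0$. So $E$ is horizontal.

By Proposition \ref{transversal}, either $E\cap\Omega_{t+1}=0$ or $E+\Omega_{t+1}=H_{t+1}$. In both cases, $H_{t+1}$ has a basis whose first $n$ vectors span $E$, and whose last $h-\sigma(t+1)$ vectors span $\Omega_{t+1}$. Lift the first $n$ vectors to $\Lambda$, and the others to $M_{t+1}$. By Nakayama's lemma, we get an adapted basis of $M_{t+1}$ that begins with a basis of $\Lambda$. After multiplying its first vector by a unit, the wedge product of its first $n$ vectors is $w'$.
\end{proof}

\begin{theorem}
\label{main2}
For every character $\chi\neq1$, we have $\NP_\chi(X_\alpha)=\Pi(\chi)$ for all $\alpha$ in a dense open subset of $S$.
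\end{theorem}

\begin{proof}
Let $1\leq n\leq h$, and choose a good element $w\in\wedge^nM_0$. By Lemma \ref{step}, all its iterates under $\Phi$ are good, hence non zero modulo $p$. So $\Phi$ is not nilpotent modulo $p$. As $n$ is arbitrary, Proposition \ref{criterion} gives $\NP_\chi(C_{\overline K})=\Pi(\chi)$. By Grothendieck's specialization theorem \cite[Theorem 2.3.1]{kasl}, the polygon at the generic point is also the polygon on a dense open subset of $S$.
\end{proof}

This completes the proof of Theorem \ref{main}. What follows is not needed for it.

\subsection{$L$-functions and Hasse polynomials}

Take $G=\Z/d\Z$ and $\chi(1)=\zeta$, so that $b_i$ is the representative of $a_i$ in $\{1,\ldots,d-1\}$. Let $q=p^m\equiv1\bmod d$, and let $\psi$ be the $\frac{q-1}{d}$-th power of the Teichm\"uller character of $\F_q^\times$. For distinct $\alpha_i\in\F_q$, set $g:=\prod_i(x-\alpha_i)^{b_i}$. Let $L(g,\psi;T)$ be the $L$-function of the character sums of $\psi\circ g$ over the projective line, the point at infinity contributing $1$.

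\begin{corollary}
\label{Lfunctions}
The $q$-adic Newton polygon of $L(g,\psi;T)$ lies on or above $\Pi(\chi)$, with the same endpoints. There is a non zero polynomial $\cH\in k[\alpha_1,\ldots,\alpha_N]$, independent of $q$, such that the two polygons are equal exactly when $\cH(\alpha)\neq0$.
\end{corollary}

\begin{proof}
On the curve $y^d=g(x)$ we have $y^q=g(x)^{(q-1)/d}y$. The Lefschetz trace formula then gives $L(g,\psi;T)=\det(1-TF^m\,|\,H^1_{\cris}(X_\alpha)_\chi)$, whose $q$-adic Newton polygon is $\NP_\chi(X_\alpha)$.

Divisibility by a power of $p$ in a projective $R$-module can be tested over $A$. So $\Phi$ is defined over $R$, and Proposition \ref{criterion} holds, with the same proof, for every fibre $X_\alpha$. Lemma \ref{basis} also holds for every fibre, and shows that $\Phi$ is bijective there when $n=h$. This proves the first assertion.

For the second we follow \cite[\S\S3--4]{goni}. The abscissa $n$ of a break point of $\Pi(\chi)$ is a value of $\sigma$. Replacing $\chi$ by some $\chi_t$ changes neither polygon, so we may assume $n=\sigma(0)$. Modulo $p$, the map $\Phi_0=\wedge^nF$, and hence $\Phi$, kills the kernel of the surjection
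\[
\wedge^nH^1_{\dR}(X/S)_\chi\longrightarrow\wedge^nH^1(X,\cO_X)_\chi.
\]
The target is free of rank one over $\cO(S)$, so the semilinear map that $\Phi$ induces on it is given by a function $\cH_n\in\cO(S)$. At any point of $S$, the map $\Phi$ is nilpotent modulo $p$ exactly when $\cH_n$ vanishes. By Theorem \ref{main2}, we have $\cH_n\neq0$. By convexity, the two polygons are equal if and only if they meet at all break points of $\Pi(\chi)$. We take for $\cH$ the product of the $\cH_n$, multiplied by a power of $\Delta$.
\end{proof}

\begin{remark}
The corollary recovers the generic polygon of \cite[Theorem 4.5]{blache}. That theorem also gives an explicit formula for a Hasse polynomial, as a product of sums over minimal solutions, which we neither need nor reprove. These sums are shown there to have non empty index sets, but we did not find a discussion of possible cancellation between their terms. Combined with Blache's criterion, the corollary confirms that his polynomial is non zero.
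\end{remark}

\begin{thebibliography}{LMPT19}

\bibitem[BBM82]{bbm}
Pierre Berthelot, Lawrence Breen, and William Messing, \emph{Th\'eorie de Dieudonn\'e cristalline II}, Lecture Notes in Math., vol.~930, Springer, 1982.

\bibitem[Bla26]{blache}
R\'egis Blache, \emph{Generic ordinarity for abelian coverings of the projective line}, Preprint, arXiv:2607.21033.

\bibitem[Bou01]{bouw}
Irene~I. Bouw, \emph{The $p$-rank of ramified covers of curves}, Compos. Math. \textbf{126} (2001), no.~3, 295--322.

\bibitem[GN17]{goni}
Wushi Goldring and Marc-Hubert Nicole, \emph{The $\mu$-ordinary Hasse invariant of unitary Shimura varieties}, J. Reine Angew. Math. \textbf{728} (2017), 137--151.

\bibitem[Igu58]{igusa}
Jun-ichi Igusa, \emph{Class number of a definite quaternion with prime discriminant}, Proc. Nat. Acad. Sci. U.S.A. \textbf{44} (1958), 312--314.

\bibitem[Kat72]{katz72}
Nicholas~M. Katz, \emph{Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration)}, Invent. Math. \textbf{18} (1972), 1--118.

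\bibitem[Kat79]{kasl}
Nicholas~M. Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque \textbf{63} (1979), 113--163.

\bibitem[LMPT19]{lmpt}
Wanlin Li, Elena Mantovan, Rachel Pries, and Yunqing Tang, \emph{Newton polygons arising from special families of cyclic covers of the projective line}, Res. Number Theory \textbf{5} (2019), no.~1, Paper No.~12.

\bibitem[LMS24]{limasi}
Yuxin Lin, Elena Mantovan, and Deepesh Singhal, \emph{Abelian covers of $\mathbb{P}^1$ of $p$-ordinary Ekedahl--Oort type}, Int. Math. Res. Not. (2024), no.~23, 14369--14392.

\bibitem[Moo04]{most}
Ben Moonen, \emph{Serre--Tate theory for moduli spaces of PEL type}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{37} (2004), 223--269.

\bibitem[Moo10]{moss}
Ben Moonen, \emph{Special subvarieties arising from families of cyclic covers of the projective line}, Doc. Math. \textbf{15} (2010), 793--819.

\bibitem[Oda69]{oda}
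Tadao Oda, \emph{The first de Rham cohomology group and Dieudonn\'e modules}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{2} (1969), 63--135.

\bibitem[Ogu01]{ogus}
Arthur Ogus, \emph{On the Hasse locus of a Calabi--Yau family}, Math. Res. Lett. \textbf{8} (2001), 35--41.

\bibitem[RR96]{rari}
Michael Rapoport and Melanie Richartz, \emph{On the classification and specialization of $F$-isocrystals with additional structure}, Compos. Math. \textbf{103} (1996), no.~2, 153--181.

\end{thebibliography}

\end{document}
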